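# Sharp bounds in multidimensional Gauss reduction theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karpenkov proved that an irreducible conjugacy class of $SL(n,\mathbb Z)$ contains finitely many ς-reduced Hessenberg matrices. We determine the maximal order of their number in terms of their complexity $m$. It is $m^{1-1/n}$ for every $n\ge3$, and $\log m/\log\log m$ for $n=2$. We also prove that, in each perfect Hessenberg type in $SL(3,\mathbb Z)$, all but finitely many matrices with non-real spectrum are the unique reduced matrix of their class. The threshold is explicit and has the optimal exponent.

## 1. Introduction

A matrix $H=(a_{ij})\in SL(n,\mathbb Z)$ is *perfect Hessenberg* if $a_{ij}=0$ for $i>j+1$, and $0\le a_{ij}<a_{j+1,j}$ for $i\le j<n$. Its *type* is the list of its first $n-1$ columns, and its *complexity* is
$$\varsigma(H)=\prod_{j<n}a_{j+1,j}^{\,n-j}.$$
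Conjugacy always means $GL(n,\mathbb Z)$-conjugacy. We call $M\in SL(n,\mathbb Z)$ *irreducible* if its characteristic polynomial is irreducible over $\mathbb Q$. For such $M$, let

- $h(M,c)$ be the number of perfect Hessenberg matrices of complexity $c$ conjugate to $M$;
- $m(M)$ be the least $c$ with $h(M,c)>0$;
- $r(M)=h(M,m(M))$.

The matrices counted by $r(M)$ are called *ς-reduced*, or simply *reduced*. They are the normal forms of the theory.

### Previous results

Karpenkov [K1] proved that $1\le r(M)<\infty$, and gave an example with $r(M)\ge2$. His proof shows that a perfect Hessenberg matrix is determined by its type and characteristic polynomial. Counting types then gives $r(M)\ll_n m(M)^{n-1}$. I know of no better general bound. When the integer matrices commuting with $M$ form a maximal order, the classical divisor bound for ideals gives $r(M)\ll_{n,\epsilon}m(M)^\epsilon$.

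In [K2], Karpenkov studied the set $NRS(\Omega)$ of matrices in $SL(3,\mathbb Z)$ of type $\Omega$ with a pair of non-real eigenvalues. This is a two-parameter family. He proved that on each *ray* in it, all but finitely many matrices are the unique reduced matrix of their class. Experiments led him to conjecture that the whole family has only finitely many nonreduced members; see [K2, §2.3] for three explicit types.

### New results

**Theorem A.** For every $n\ge2$, every irreducible $M\in SL(n,\mathbb Z)$ and every $c\ge1$,
$$h(M,c)\le C_n\,c^{1-1/n},$$
where $C_n$ depends only on $n$. In particular, $r(M)\le C_n\,m(M)^{1-1/n}$.

For $n\geq 3$ this is sharp up to the constant.

**Theorem B.** Let $n\ge3$. For every sufficiently large prime $p\equiv1\pmod{6n^2}$ there is an irreducible $M\in SL(n,\mathbb Z)$ with real spectrum such that
$$m(M)=p^n,\qquad r(M)=\tfrac1n\,p^{n-1}+O_n(p^{n-3/2}).$$

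**Theorem C.** For irreducible $M\in SL(2,\mathbb Z)$ with $m=m(M)\ge16$, we have $r(M)\ll\log m/\log\log m$. There is a sequence of such matrices with $m\to\infty$ and
$$r(M)\ge(\tfrac12+o(1))\frac{\log m}{\log\log m}.$$

**Theorem D.** Let $H\in SL(3,\mathbb Z)$ be perfect Hessenberg with a pair of non-real eigenvalues and real eigenvalue $\lambda$. Put $\Lambda=\max(\lambda,\lambda^{-1})$. If
$$\Lambda\ge10^4\,\varsigma(H)^3,$$
then $H$ is the unique reduced matrix in its class. The exponent $3$ cannot be lowered, whatever the constant.

Consequently, for every perfect type $\Omega$ of complexity $c$, all but $O(c^{9/2})$ matrices of $NRS(\Omega)$ are the unique reduced matrix of their class.

Theorem D proves the conjectured finiteness for all types. It also reduces the exact lists of exceptions proposed in [K2, §2.3] to a finite computation, which is not carried out here.

We use the following consequence of Weil's theorem [Ka]. If $\mathbb F_p(\beta)=\mathbb F_{p^d}$ and $\chi$ is a nontrivial character of $\mathbb F_{p^d}^\times$, then
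$$\Big|\sum_{x\in\mathbb F_p}\chi(x+\beta)\Big|\le(d-1)\sqrt p.\tag{W}$$

## 2. Lattices

Following Latimer and MacDuffee, identify $\mathbb Z^n$ with a lattice $I$ in a number field $K=\mathbb Q(\theta)$, so that $M$ is multiplication by $\theta$. Put
$$R=\mathbb Z[\theta],\qquad O=\{a\in K:aI\subset I\},\qquad \Delta(v)=[I:Rv]\quad(0\ne v\in I).$$
Then $\Delta(v)=|\det(v,Mv,\dots,M^{n-1}v)|$, which is a constant multiple of $|N_{K/\mathbb Q}(v)|$. The centralizer of $M$ in $GL(n,\mathbb Z)$ is $O^\times$.

By [K1, §§1.2, 3.1], each primitive $v\in I$ is the first vector of a unique basis in which $M$ is perfect Hessenberg. The resulting matrix $(M|v)$ has complexity $\Delta(v)$. Two bases give the same matrix exactly when they differ by an element of the centralizer. This gives:

**Lemma 1.** The number $h(M,c)$ counts the $O^\times$-orbits of primitive $v\in I$ with $\Delta(v)=c$. The number $r(M)$ counts the $O^\times$-orbits of nonzero vectors of $I$ of least absolute norm.

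We call the latter vectors *minimal*. They are automatically primitive.

## 3. Proof of Theorem A

The exponent $1-1/n$ arises for the same local reason as in Konyagin's bound for polynomial congruences [Ko]. There are two further difficulties. The lattice $I$ need not be locally principal, and the local counts can exceed the desired bound by a factor $1+1/p$.

### 3.1 The local count

A subscript $p$ denotes completion. For $p^e\,\|\,c$ with $e\geq1$, let
$$X_p=\{v\in I_p:[I_p:R_pv]=p^e\},\qquad N_p=|X_p/O_p^\times|.$$
The orbit of a global vector $v$ is determined by the lattice $Ov$, and hence by its completions. If $\Delta(v)=c$ and $p\nmid c$, then $O_pv=I_p$. So the orbits with $\Delta(v)=c$ inject into $\prod_{p\mid c}X_p/O_p^\times$.

**Lemma 2.** We always have $N_p\ll_n p^{e(1-1/n)}$. For $p>p_0(n)$, either $N_p\le p^{e(1-1/n)}$, or $p$ is *exceptional* in the following sense.

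1. We have $e=nk$, $I_p=\gamma R_p$ and $R_p=\mathbb Z_p[p^k\xi]$. Here $\xi$ is integral over $\mathbb Z_p$, and its characteristic polynomial has no root modulo $p$.
2. For $v\in X_p$, the element $v/(p^k\gamma)$ is a unit of $\mathbb Z_p[\xi]$, congruent modulo $p$ to some $x+x_1\xi$.
3. The map $\pi_p:X_p/O_p^\times\to\mathbb P^1(\mathbb F_p)$, $v\mapsto(x:x_1)$, has exactly $p^{e-k-1}$ elements in each fibre.

*Proof.* We start with an observation. Let $\sigma$ be a nonzero linear map from a $\mathbb Z_p$-lattice to $\overline{\mathbb Q}_p$, and let $a=\max|\sigma|$. Then

$(*)$ the subgroup $\{|\sigma|\le\delta a\}$ has index at least $1/\delta$, and for $\delta\le1$ the subgroup $\{|\sigma|<\delta a\}$ has index greater than $1/\delta$.

To see this, consider the order, in the quotient, of a vector where the maximum is attained. Both indices are powers of $p$.

Normalize Haar measure on $K_p$ by $\operatorname{vol}(I_p)=1$, and put $p^t=[O_p:R_p]$. The ring $O_p$ has at most $n$ maximal ideals, so its units have relative measure at least $2^{-n}$. Since $\operatorname{vol}(O_pv)=p^{t-e}$ for $v\in X_p$,
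$$N_p\le2^np^{e-t}\operatorname{vol}(X_p).\tag{1}$$

Let $f$ be the minimal polynomial of $\theta$. For an $R_p$-stable lattice $L$, the lattice $(R_p:L)=\{x:xL\subset R_p\}$ is $f'(\theta)$ times the trace dual of $L$. Thus $L\mapsto(R_p:L)$ is an inclusion-reversing involution that preserves indices. Put $J=(R_p:I_p)$. Then
$$(R_p:I_pJ)=((R_p:J):I_p)=O_p,\qquad\text{so}\qquad[R_p:I_pJ]=p^t.$$

Let $\sigma$ range over the $n$ algebra homomorphisms $K_p\to\overline{\mathbb Q}_p$. Let $a_\sigma$ and $b_\sigma$ be the maxima of $|\sigma|$ on $I_p$ and on $J$. Since $p^t\in I_pJ$, we have $a_\sigma b_\sigma\ge p^{-t}$. By $(*)$, some $y\in J$ satisfies $|\sigma y|>b_\sigma/(2n)$ for all $\sigma$. Hence
$$\prod_\sigma b_\sigma\le(2n)^n\operatorname{vol}(yI_p)\le(2n)^np^{-t}\operatorname{vol}(R_p).$$
For $v\in X_p$ we have $\operatorname{vol}(R_p)\prod|\sigma v|=p^{-e}$. Therefore
$$\prod_\sigma\frac{|\sigma v|}{a_\sigma}\le(2n)^np^{(n-1)t-e}.$$
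One of the factors is at most the $n$-th root of the right side. By $(*)$ and (1),
$$N_p\le2^{n+1}n^2\,p^{e(1-1/n)-t/n}.$$
This proves the first assertion, and also the second when $t\ge1$.

Now let $t=0$. Then $I_pJ=R_p$, so $I_p$ is invertible. It is principal because $R_p$ is semilocal. After dividing by a generator $\gamma$, assume $I_p=R_p$. Then $a_\sigma=1$, and $\prod|\sigma v|=p^{-e}$ on $X_p$.

If $n\nmid e$, then $(*)$ gives $\operatorname{vol}(X_p)\le np^{-\lceil e/n\rceil}$. By (1), this suffices for large $p$.

If $e=nk$, consider the ideal
$$L=\{v\in R_p:|\sigma v|\le p^{-k}\text{ for all }\sigma\}.$$
Each $v\in X_p\setminus L$ has $|\sigma v|<p^{-k}$ for some $\sigma$, so $\operatorname{vol}(X_p\setminus L)\le np^{-k-1}$. Also $L\cap\mathbb Z_p=p^k\mathbb Z_p$. If $R_p\ne\mathbb Z_p+L$, then $\operatorname{vol}(L)\le p^{-k-1}$, and (1) again suffices.

Otherwise $\theta=a+p^k\xi$ with $a\in\mathbb Z_p$ and $\xi$ integral. An element $v=\sum_{j<n}x_j(p^k\xi)^j$ lies in $X_p$ exactly when $x_0=p^kx$ with $x\in\mathbb Z_p$ and $x+x_1\xi$ is a unit of $\mathbb Z_p[\xi]$.

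The vectors with a given admissible $(x:x_1)\in\mathbb P^1(\mathbb F_p)$ form an $R_p^\times$-stable set of measure $p^{-k-2}(p-1)$. The ring $R_p$ is local with residue field $\mathbb F_p$, so every orbit has measure $(1-1/p)p^{-e}$. Each admissible point therefore accounts for $p^{e-k-1}$ orbits.

If the characteristic polynomial of $\xi$ has a root modulo $p$, then at most $p$ points are admissible, and $N_p\le p^{e-k}$. If it has none, $p$ is exceptional. ∎

The last part of the proof shows that condition 1 implies conditions 2 and 3.

### 3.2 The exceptional primes

Let $E$ be the set of exceptional primes $p>p_0(n)$ dividing $c$. Fix a local orbit at every other prime dividing $c$. Let $V$ be the set of $v\in I$ with $\Delta(v)=c$ lying in these orbits. By Lemma 2, it suffices to prove
$$\#\{(\pi_p(v))_{p\in E}:v\in V\}\ll_n\prod_{p\in E}p.\tag{2}$$
The trivial bound is $\prod(p+1)$. We improve it using the fact that the global unit group has bounded rank.

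For $v,v_0\in V$, the ratio $v/v_0$ is a unit at every finite place. It lies in
$$U=\{u\in\mathcal O_K^\times:u\in\mathbb Z_p[\xi_p]^\times\text{ for all }p\in E\}.$$
By Dirichlet's theorem, $U$ is generated by at most $n$ elements.

For each $p\in E$, choose a residue field $\mathbb F_{p^d}$ of $\mathbb Z_p[\xi_p]$. Then $2\le d=d_p\le n$. Call $p$ *good* if the cyclotomic value $\Phi_d(p)$ has a prime factor $\ell\le p^{1/4}$, and fix one such $\ell$.

The primes that are not good have reciprocal sum $O_n(1)$. Indeed, Brun's upper bound sieve [HR, Ch. 2], applied to $X\Phi_d(X)$, shows that only $O_d(x/\log^2x)$ integers $1\le a\le x$ have $a\Phi_d(a)$ free of prime factors up to $x^{1/5}$. Now sum over dyadic ranges.

For good $p$, let $\chi_p$ be a character of order $\ell$ of $\mathbb F_{p^d}^\times/\mathbb F_p^\times$. Regard it as a function on $\mathbb P^1(\mathbb F_p)$ via $(x:x_1)\mapsto x+x_1\xi_p$. By (W), it takes each value at most
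$$1+\frac p\ell+(n-1)\sqrt p\le\frac p\ell\,(1+np^{-1/4})\le2^{1/(n+1)}\frac p\ell$$
times, provided $p_0(n)$ is large enough.

For each $\ell$, divide the good primes attached to $\ell$ into blocks of size $n+1$, leaving at most $n$ primes over. The leftover primes have total reciprocal sum at most $n\sum_\ell\ell^{-4}$.

For a block $B$, the tuple $(\chi_p(\pi_p(v)))_{p\in B}$ ranges within one coset of a homomorphic image of $U$ in $\mu_\ell^{\,B}$. It therefore takes at most $\ell^n$ values. So $(\pi_p(v))_{p\in B}$ takes at most
$$\ell^n\cdot2\ell^{-n-1}\prod_{p\in B}p\le\prod_{p\in B}p$$
values. The product of $1+1/p$ over the primes of $E$ outside the blocks is $O_n(1)$. This proves (2) and Theorem A. ∎

## 4. Proof of Theorem B

We construct an exceptional prime at which about $1/n$ of the local orbits contain global minimal vectors.

### 4.1 Elements of small norm

We use polynomials of the kind introduced by Ankeny, Brauer and Chowla [ABC]. The next lemma follows the unit-balancing method of [ACH] and [LP].

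**Lemma 3.** Fix distinct integers $a_1,\dots,a_{n-1}$ and a bound $N_0$, and put $P=\prod(X-a_i)$. Let $t$ be a sufficiently large integer such that $P(X)(X-t)-1$ is irreducible, and let $y$ be a root. Then $\mathbb Q(y)$ is totally real. Every $\alpha\in\mathbb Z[y]$ with $0<|N\alpha|\le N_0$ is an integer times a unit of $\mathbb Z[y]$.

*Proof.* Implied constants are independent of $t$. The roots are real, and satisfy $|y_i-a_i|\asymp1/t$ for $i<n$ and $y_n\sim t$. Each $y-a_i$ is a unit, with logarithmic embedding $(\log t)(e_n-e_i)+O(1)$. So we can write
$$\operatorname{Log}\alpha=\tfrac1n\log|N\alpha|\,(1,\dots,1)+\sum_{i<n}s_i\operatorname{Log}(y-a_i).$$

Multiplying $\alpha$ by units changes the $s_i$ by arbitrary integers. Choose them so that $x=\sum s_i(e_n-e_i)$ has least Euclidean length. Then $x_i-x_j\le1$ for all $i,j$, and $\sum x_j=0$. Hence $|x_j|\le1-1/n$, the $s_i$ are bounded, and all conjugates satisfy $|\alpha_j|\ll t^{1-1/n}$.

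The polynomials $P$ and $P/(X-a_i)$ form a basis of the rational polynomials of degree less than $n$. Expanding $\alpha P(y)$ in this basis gives
$$D\alpha=c_0+\sum_{i<n}\frac{c_i}{y-a_i},\qquad c_i\in\mathbb Z,$$
where the positive integer $D$ is independent of $t$ and $\alpha$.

The linear map $(c_i)_{1\le i<n}\mapsto(D(\alpha_j-\alpha_n))_{j<n}$ has diagonal entries of size $\asymp t$, and its other entries are $O(1)$. Thus $c_i\ll t^{-1/n}$ for $i\ge1$. These integers vanish for large $t$, so $\alpha\in\mathbb Z$. ∎

### 4.2 Units modulo $p$

Consider
$$G_t(X)=X^2B(X)(X-t)-1,\qquad B(X)=\prod_{i=1}^{n-3}(X-b_i).$$
If all $b_i=0$, the equation $G_t=0$ reads $t=X-X^{1-n}$. This map has $n$ simple critical points with distinct finite critical values. The monodromy group of the roots is therefore transitive and generated by transpositions, so it is $S_n$.

The permutations along finitely many fixed loops persist under small changes of the $b_i$. We may thus fix distinct nonzero rational $b_i$ for which the monodromy group is $S_n$.

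Let $p\equiv1\pmod{6n^2}$ be large, and put $\mathbb F=\mathbb F_{p^n}$. The character
$$\kappa(z)=N_{\mathbb F/\mathbb F_p}(z)^{(p-1)/n}$$
has order $n$. It is trivial on $\mathbb F_p^\times$ and on elements of norm $\pm1$. The group $\ker\kappa/\mathbb F_p^\times$ has order
$$m'=\frac{p^n-1}{n(p-1)}\equiv1\pmod{\tfrac{p-1}n}.$$
Since $6n\mid(p-1)/n$, we have $\gcd(m',3p(p-1))=1$.

**Lemma 4.** There is $t_0\in\mathbb F_p^\times$ such that $G_{t_0}$ is irreducible over $\mathbb F_p$, and a root $\bar y$ generates $\ker\kappa/\mathbb F_p^\times$.

*Proof.* Let $Y$ be the curve of tuples $(t,y_0,\dots,y_{n-1})$ in which the $y_j$ are distinct roots of $G_t$. Indices are read modulo $n$. The curve is smooth, and it is geometrically connected by our choice of $B$. The same holds modulo large $p$. Its smooth completion is a tame cover of the $t$-line, so its genus and number of punctures are $O_n(1)$.

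Twist $Y$ by the $n$-cycle. This gives a curve $Y'/\mathbb F_p$ whose rational points are the tuples with $t\in\mathbb F_p$ and $y_j=y_{j-1}^p$. At such a point $G_t$ is irreducible. By Weil's theorem, $|Y'(\mathbb F_p)|=p+O_n(\sqrt p)$.

We claim that every nontrivial character $\chi$ of $\mathbb F^\times$ of order $d\mid m'$ satisfies
$$\sum_{Y'(\mathbb F_p)}\chi(y_0)=O_n(\sqrt p).\tag{3}$$
The function $y_0$ defines a morphism $Y'\to\operatorname{Res}_{\mathbb F/\mathbb F_p}\mathbb G_m$. Pulling back the Lang covering gives a tame rank one local system with trace function $\chi(y_0)$. If this system is geometrically nontrivial, the Weil bound [D] bounds the sum by $(2g-2+s)\sqrt p$, where $g$ is the genus and $s$ is the number of punctures.

Over $\overline{\mathbb F}_p$, the covering is given by $z_{j-1}^p/z_j=y_j$. Equivalently,
$$z_0^{p^n-1}=W:=\prod_{j=0}^{n-1}y_{-j}^{\,p^j}.$$
So we must show that $W$ is not a $d$-th power in $\overline{\mathbb F}_p(Y)$.

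As $t\to\infty$, two roots of $G_t$ behave like constants times $t^{-1/2}$, one behaves like $t$, and the others tend to the $b_i$. The valuations of the $y_j$ at a point over $\infty$ are therefore $1,1,-2,0,\dots,0$. Every ordering occurs, since $S_n$ acts on $Y$. In particular, $W$ has valuations $1+p-2p^2$ and $1-2p+p^2$. Their difference $3p(1-p)$ is prime to $d$. This proves (3).

By inclusion–exclusion, the number of points at which $y_0$ is not an $\ell$-th power for any prime $\ell\mid m'$ is
$$\frac{\varphi(m')}{m'}\,p+O_n(2^{\omega(m')}\sqrt p).$$
Since $m'<p^n$, this tends to infinity. So one such point has $t\ne0$. There the class of $y_0$ in $\mathbb F^\times/\mathbb F_p^\times$ has order divisible by $m'$. Also $y_0\in\ker\kappa$, because its norm is $\pm1$. ∎

### 4.3 Units modulo $p^2$

Replace the $b_i$ and $t_0$ by integers with the same residues modulo $p$. For $t=t_0+p\tau$, put
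$$F_t(X)=X(X+p)B(X)(X-t)-1\equiv G_{t_0}(X)\pmod p.$$
This polynomial is irreducible. Let $\mathcal W$ be the unramified extension of $\mathbb Z_p$ with residue field $\mathbb F$, and let $y=y(\tau)\in\mathcal W$ be the root lifting $\bar y$. Put
$$S=\mathbb Z[y],\qquad \xi=1/y,\qquad\theta=1+p\xi,\qquad R=\mathbb Z[\theta].$$
Then $S=\mathbb Z[\xi]$, $S_p=\mathcal W$, and $N\theta=F_t(-p)/F_t(0)=1$. We also regard $\kappa$ as a character of $\mathcal W^\times$.

**Lemma 5.** For all $\tau$ in a suitable class modulo $p$,
$$S^\times R_p^\times=\{w\in\mathcal W^\times:\kappa(w)=1\}.$$

*Proof.* The inclusion $\subset$ is clear. By Lemma 4, it remains to show that the open subgroup $S^\times R_p^\times$ contains $1+p\mathcal W$. The latter is a pro-$p$ group with Frattini subgroup $1+p^2\mathcal W$.

Put $q(u)=(u^{p^n-1}-1)/p\bmod p$ and $b_0=0$. Our subgroup contains $1+p$, $1+p\xi$ and the units $y-b_i$. So it suffices to show that
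$$1,\quad\bar y^{-1},\quad q(y-b_0),\ \dots,\ q(y-b_{n-3})\tag{4}$$
is an $\mathbb F_p$-basis of $\mathbb F$.

Write $G=G_{t_0}$ and $\delta=\bar y^2B(\bar y)/G'(\bar y)$. Then $y(\tau)\equiv y(0)+p\tau\delta\pmod{p^2}$, and hence
$$q(y(\tau)-b_i)=q(y(0)-b_i)-\tau\,\frac{\delta}{\bar y-b_i}.$$
The polynomials $XB(X)/(X-b_i)$, for $0\le i\le n-3$, form a basis of the polynomials of degree at most $n-3$. So the elements $\delta/(\bar y-b_i)$ form a basis of
$$T=\operatorname{span}\{\bar y^j/G'(\bar y):1\le j\le n-2\}.$$

Euler's identities say that $\operatorname{Tr}(\bar y^j/G'(\bar y))=0$ for $0\le j\le n-2$. Thus $T$ is the orthogonal complement of $\operatorname{span}(1,\bar y^{-1})$ for the trace form. The form is nondegenerate on that plane, because
$$\operatorname{Tr}1=n,\qquad\operatorname{Tr}\bar y^{-1}=0,\qquad\operatorname{Tr}\bar y^{-2}=-2t_0B(0)\ne0.$$
Hence $\mathbb F=\operatorname{span}(1,\bar y^{-1})\oplus T$. The determinant of (4) is therefore a polynomial in $\tau$ of degree exactly $n-2<p$, and it is nonzero for some $\tau\in\mathbb F_p$. ∎

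### 4.4 The matrix

Take $\tau$ in this class, so large that Lemma 3 applies with $P=X(X+p)B(X)$ and $N_0=p^n$. Choose $\gamma\in\mathcal W^\times$ with $\kappa(\gamma)\ne1$, and let
$$I=S\cap\gamma R_p.$$
Let $M\in SL(n,\mathbb Z)$ be multiplication by $\theta$ on $I$. We have $I_p=\gamma R_p$, and $I_\ell=R_\ell=S_\ell$ for $\ell\ne p$. Hence $O=R$ and $\Delta(v)=|Nv|$.

If $v\in I\setminus pS$, then $\kappa(v)=\kappa(\gamma)\ne1$. So $v$ is not an integer times a unit, and $|Nv|>p^n$ by Lemma 3. If $0\ne v\in pS$, then $|Nv|\ge p^n$, with equality exactly when $v\in pS^\times$.

For $c=p^n$, condition 1 of Lemma 2 holds with $k=1$. There are thus $p^{n-2}$ local orbits above each $(x:x_1)\in\mathbb P^1(\mathbb F_p)$. By Lemma 5, such an orbit meets $pS^\times$ exactly when
$$\kappa(\gamma(x+x_1\xi))=1.$$
Any vector in this intersection belongs to $I$. By (W), the condition holds at $p/n+O_n(\sqrt p)$ points. Since global orbits inject into local orbits,
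$$m(M)=p^n,\qquad r(M)=p^{n-2}\big(p/n+O_n(\sqrt p)\big).\qquad∎$$

## 5. Proof of Theorem C

**Upper bound.** There are only finitely many elliptic classes, so let $M$ be hyperbolic, with spectral radius $\lambda$. We may assume $r=r(M)\ge2$.

The form $Q(v)=\det(v,Mv)$ has discriminant $D=(\lambda-\lambda^{-1})^2$, and Minkowski's theorem gives $m\le\sqrt D$. Factor $Q=L_1L_2$ over $\mathbb R$, and put $\rho(v)=\log|L_1(v)/L_2(v)|$. For minimal vectors $v,w$,
$$\sqrt D\,|\det(v,w)|=|L_1(v)L_2(w)-L_2(v)L_1(w)|\le2m\,e^{|\rho(v)-\rho(w)|/2}.\tag{5}$$

Write $O^\times=\pm\varepsilon^{\mathbb Z}$ with $1<\varepsilon\le\lambda$. The function $\rho$ is injective on minimal vectors modulo sign. Its values on them form a set with period $2\log\varepsilon$ and $r$ points per period. Applying (5) to a closest pair gives $\sqrt D\le2m\sqrt\lambda$. Hence
$$\varepsilon\le\lambda\ll m^2.\tag{6}$$

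Some three consecutive values of $\rho$ lie in an interval of length $4\log\varepsilon/r$. Let $v_1,v_2,v_3$ be corresponding vectors, and put $d_{ij}=\det(v_i,v_j)\ne0$ and $A=2\varepsilon^{2/r}$. By (5), $|d_{ij}|\le A$ and $\sqrt D/m\le A$. Lagrange interpolation gives
$$\frac{Q(v)}m=\sum_{i=1}^3\pm\frac{\det(v,v_j)\det(v,v_k)}{d_{ij}d_{ik}},\qquad\{i,j,k\}=\{1,2,3\}.$$
So $d_{12}d_{13}d_{23}Q/m$ is an integral form of discriminant at most $A^8$.

The discriminant $d$ of $O$ is that of the primitive integral form proportional to $Q$. Thus $d\le A^8$. The classical bound $\log\varepsilon\ll\sqrt d\log d$ for Pell's equation [H] now gives
$$\log\varepsilon\ll\varepsilon^{16/r}.$$
For large $\varepsilon$ this means $r\ll\log\varepsilon/\log\log\varepsilon$, and (6) finishes the proof. For bounded $\varepsilon$ there are only finitely many homothety classes of lattices $I$, so $r$ is bounded.

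**Lower bound.** Let $p$ be an odd prime. Choose $t\in[16p^2,17p^2]$ congruent modulo $p$ to the trace of a generator of the norm-one subgroup of $\mathbb F_{p^2}^\times$. Let $\varepsilon>1$ be a root of $X^2-tX+1$, and put $S=\mathbb Z[\varepsilon]$.

Every $\alpha\in S$ with $0<|N\alpha|\le p^2$ is an integer times a power of $\varepsilon$ (compare [ACH]). Indeed, after multiplication by such a power, both conjugates of $\alpha=x+y\varepsilon$ have absolute value at most $p\sqrt\varepsilon$. Then $|y|(\varepsilon-\varepsilon^{-1})\le2p\sqrt\varepsilon$, which forces $y=0$.

Choose $\gamma\in S$ whose norm is a nonresidue modulo $p$, and put $I=\mathbb Z\gamma+pS$. Elements of $I\setminus pS$ have nonresidue norm, so their absolute norm exceeds $p^2$. The minimal vectors of $I$ are therefore the $\pm p\varepsilon^j$.

Here $O=\mathbb Z+pS$ and $O^\times=\pm\varepsilon^{k\mathbb Z}$, where $k=(p+1)/2$. Let $M$ be multiplication by $\varepsilon^k$ on $I$. Then
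$$r(M)=k,\qquad \log m(M)\le k\log\varepsilon=(2+o(1))\,k\log k.$$
Theorem A shows that $m(M)\to\infty$, and the lower bound follows. ∎

## 6. Proof of Theorem D

Put $c=\varsigma(H)$, and assume $\Lambda\ge10^4c^3$. Since $\lambda\ne\pm1$, the matrix $H$ is irreducible. Scale $I$ so that the first basis vector is $1$. Then
$$R\subset I,\qquad[I:R]=c,\qquad I\cap\mathbb Q=\mathbb Z,\qquad\Delta(w)=c\,|Nw|.$$
By Lemma 1, it suffices to show that every $w\in I$ with $0<|Nw|\le1$ lies in $R^\times$.

**Step 1: a good generator.** We find a unit $\eta$ with $R=\mathbb Z[\eta]$ whose conjugates $1/L,\nu,\bar\nu$ satisfy
$$L\ge100,\qquad s:=|\operatorname{Im}\nu|\ge\tfrac45,\qquad Ls^2\ge100c^3.\tag{7}$$

Let $\eta_0\in\{\theta,\theta^{-1}\}$ have real conjugate $1/\Lambda$. Let $u\pm is_0$ be its other conjugates, and let $X^3-bX^2+aX-1$ be its minimal polynomial. Since $u^2+s_0^2=\Lambda$,
$$4a-b^2=4s_0^2+4u/\Lambda-\Lambda^{-2}.$$
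The left side is an integer greater than $-1$ and congruent to $0$ or $3$ modulo $4$. If it is at least $3$, then $s_0\ge4/5$, and $\eta=\eta_0$ satisfies (7).

Otherwise $b=2k$ and $a=k^2$, so $\eta_0(\eta_0-k)^2=1$. This is the exceptional family of Nagell [N]. Take $\eta=\pm(\eta_0-k)^{-1}$, with positive real conjugate. Then $\eta^2=\eta_0$, so $\mathbb Z[\eta]=R$ and $L=\sqrt\Lambda$. The displayed identity gives $u\le1/(4\Lambda)$. Hence $s^2=(\sqrt\Lambda-u)/2\ge0.49\sqrt\Lambda$, and (7) holds again.

Since $s\le|\nu|=\sqrt L$, (7) also gives $L\ge10c$.

**Step 2: the quadratic coefficient vanishes.** Let $w_1$ and $w_2$ be the conjugates of $w$ corresponding to $1/L$ and $\nu$. Multiply $w$ by a power of $\eta$ so that
$$\frac1{4c}<|w_1|\le\frac L{4c}.$$
Then $|w_2|<2\sqrt c$.

Write $w=x_0+x_1\eta+x_2\eta^2$, where $cx_i\in\mathbb Z$. If $g$ is the minimal polynomial of $\eta$, then $x_2=\operatorname{Tr}(w/g'(\eta))$. With $d=|\nu-1/L|\ge0.99\sqrt L$, we obtain
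$$|x_2|\le\frac{|w_1|}{d^2}+\frac{|w_2|}{sd}<\frac{0.26}c+\frac{0.21}c.$$
Thus $x_2=0$.

**Step 3: the linear case.** Write $w=(x+y\eta)/q$ with $q\ge1$ and $\gcd(x,y,q)=1$. The number $x/\gcd(y,q)$ lies in $I\cap\mathbb Q=\mathbb Z$, so $\gcd(y,q)=1$. The classes of $w$ and $\eta w$ therefore generate a subgroup $(\mathbb Z/q)^2$ of $I/R$. Hence $q^2\mid c$, and
$$|N(x+y\eta)|\le q^3\le c^{3/2}.\tag{8}$$
Also $|y|s\le q|w_2|<2c$, so $|y|<L/2$.

Suppose $xy\ne0$. Then $|x+y/L|\ge|x|/2$, and there are two cases.

- If $|x|\le\sqrt L/2$, then $|x+y\nu|\ge\sqrt L/2$, so $|N(x+y\eta)|\ge L/8$.
- If $|x|>\sqrt L/2$, then $|x+y\nu|\ge s$ gives $|N(x+y\eta)|\ge s^2\sqrt L/4$.

In both cases the absolute norm is at least $s\sqrt L/8>c^{3/2}$, contradicting (8).

So $w$ is a rational multiple of a power of $\eta$. The multiplier lies in $I\cap\mathbb Q=\mathbb Z$, and it is $\pm1$ because $0<|Nw|\le1$. Thus $H$ is the unique reduced matrix in its class.

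**The number of exceptions.** Suppose $\Lambda<10^4c^3$. Then $H$ or $H^{-1}$ has characteristic polynomial $X^3-bX^2+aX-1$ with $|a|\ll c^3$ and $|b|\ll c^{3/2}$. There are $O(c^{9/2})$ such polynomials. Each characteristic polynomial belongs to at most one matrix of a given type [K1, §1.4].

**Optimality of the exponent.** For $q\ge2$, put $k=q^3-q+1$ and
$$g(X)=X\big((X-k)^2+1\big)-1.$$
This polynomial is negative for $X\le0$, increasing on $[0,1]$, and positive for $X\ge1$. So it has exactly one real root $\theta$, which lies in $(0,1)$, and it is irreducible. Moreover
$$\Lambda=1/\theta=(k-\theta)^2+1\sim q^6.$$

Since $g(k)=q(q^2-1)$, the ideal $I=(q,\theta-k)$ has index $q$ in $R=\mathbb Z[\theta]$, and $q$ is primitive in $I$. We have
$$\Delta(q)=q^2,\qquad\Delta(\theta-k)=q^2-1.$$
The perfect Hessenberg matrix $H$ attached to the vector $q$ is therefore nonreduced, although $\Lambda\sim\varsigma(H)^3$. ∎

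**Remark.** The analogous finiteness statement fails in dimension four. For large $t$, let $\theta$ be a root of the irreducible polynomial $(X^2-tX)^2+1$, which has no real root. Take $I=R$. The primitive vector $2+\theta^2-t\theta$ has $\Delta=25$, whereas $\Delta(1)=1$. There are only finitely many types of complexity $25$, so one of them contains infinitely many nonreduced matrices with no real eigenvalue.

## References

[ABC] N. C. Ankeny, R. Brauer, S. Chowla, *A note on the class-numbers of algebraic number fields*, Amer. J. Math. 78 (1956).

[ACH] N. C. Ankeny, S. Chowla, H. Hasse, *On the class-number of the maximal real subfield of a cyclotomic field*, J. Reine Angew. Math. 217 (1965).

[D] P. Deligne, *Applications de la formule des traces aux sommes trigonométriques*, in SGA 4½, Lecture Notes in Math. 569, Springer, 1977.

[H] L.-K. Hua, *On the least solution of Pell's equation*, Bull. Amer. Math. Soc. 48 (1942).

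[HR] H. Halberstam, H.-E. Richert, *Sieve Methods*, Academic Press, 1974.

[K1] O. Karpenkov, *Multidimensional Gauss reduction theory for conjugacy classes of SL(n,Z)*, J. Théor. Nombres Bordeaux 25 (2013); arXiv:0711.0830.

[K2] O. Karpenkov, *On asymptotic reducibility in SL(3,Z)*, arXiv:1205.4166.

[Ka] N. M. Katz, *An estimate for character sums*, J. Amer. Math. Soc. 2 (1989).

[Ko] S. V. Konyagin, *On the number of solutions of an nth degree congruence with one unknown*, Mat. Sb. 109 (1979).

[LP] F. Lemmermeyer, A. Pethő, *Simplest cubic fields*, Manuscripta Math. 88 (1995); arXiv:1202.6022.

[N] T. Nagell, *Zur Theorie der kubischen Irrationalitäten*, Acta Math. 55 (1930).
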